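\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem*{menger}{Menger's Theorem}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title{Linkages in Polytope Graphs through a Single Face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Werner and Wotzlaw proved that the graph of every $d$-polytope is
  $\lfloor (d+2)/3 \rfloor$-linked. We give a short proof that needs only
  Menger's theorem and the basic facts of linear programming. It uses no
  subdivision of a complete graph and no rerouting of paths: all pairs are
  joined through the vertices of one face, chosen complementary to the span of
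  the terminals.

  The same argument shows that $d$-polytopes without triangular $2$-faces are
  $\lfloor (d+1-\log_2 d)/2 \rfloor$-linked.
\end{abstract}

\section{Introduction}

A question of Larman and Mani~\cite{LM}, recorded in the \emph{Handbook of
Discrete and Computational Geometry}~\cite[Problem~20.2.6]{Kalai}, can be put as
follows.
\begin{quote}
  Given $\lfloor d/2 \rfloor$ disjoint pairs of vertices of a $d$-polytope, can
  one always connect the two members of each pair along edges, so that no two of
  the connecting paths meet?
\end{quote}
The answer is no. Write $k(d)$ for the largest number of pairs that can always
be connected in dimension $d$. Examples of Gallivan~\cite{Gallivan} give
$k(d) \leq \lfloor (2d+3)/5 \rfloor$. In the other direction, Larman and Mani
obtained $k(d) \geq \lfloor (d+1)/3 \rfloor$, and Werner and
Wotzlaw~\cite[Theorem~2.2]{WW} raised this to
\[
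  k(d) \;\geq\; \lfloor (d+2)/3 \rfloor .
\]
This inequality is the subject of the present note. To our knowledge it is still
the best general lower bound; see~\cite{BPU1} and~\cite[Chapter~4]{PV}. More is
known for simplicial polytopes~\cite{LM}, for cubical
polytopes~\cite{BPU1,BPU2}, and for polytopes with few vertices~\cite{WW}.

The proof in~\cite{WW} starts from two theorems: Balinski's, that the graph of a
$d$-polytope is $d$-connected~\cite{Balinski}, and a rooted form of
Gr\"unbaum's, that it contains a subdivision of $K_{d+1}$~\cite{Gruenbaum}.
Menger's theorem then leads the given vertices to branch vertices of the
subdivision. The resulting paths may cut through subdivided edges that are needed
later, so they have to be chosen extremally and controlled by a rerouting
argument.

In Section~\ref{sec:bound} we replace the subdivision by a face $E$ and the faces
that have $E$ as a facet. With $E$ chosen by linear algebra, \emph{any} system of
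paths supplied by Menger's theorem does the job. Gr\"unbaum's theorem, the
extremal choice of paths and the rerouting all disappear, and instead of quoting
Balinski's theorem we use its hyperplane argument once.
Section~\ref{sec:triangles} shows that the proof gives a much better bound when
the faces have many vertices.

Several ideas are borrowed. Leading the given vertices into a common structure
and then spending one spare vertex on each pair is the plan of Larman and Mani.
Letting one of the given vertices serve as a spare vertex is the device by which
Werner and Wotzlaw improved the bound. Passing a hyperplane through a supposed
separator is due to Balinski. The closest relative of our choice of $E$ that we
know is in the work of Bui, Pineda-Villavicencio and Ugon~\cite{BPU1}, who select
a facet of the cube onto which given vertices project without collisions.

\subsection*{Definitions and preliminaries}

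For a polytope $P$ we write $V(P)$ for its vertex set and $G(P)$ for its graph,
and we count $P$ among its own faces. The linear span of a set $A \subseteq \R^d$
is $\lin A$. A set of vertices is \emph{connected} if it induces a connected
subgraph. We call $P$ \emph{$k$-linked} if it has at least $2k$ vertices and, for
any distinct vertices $s_1,t_1,\ldots,s_k,t_k$, the \emph{terminals}, there are
pairwise vertex-disjoint paths in $G(P)$ from $s_i$ to $t_i$, $1 \leq i \leq k$.

We use Menger's theorem in the following form, in which a single vertex counts as
a path.

\begin{menger}[{\cite[Theorem~3.3.1]{Diestel}}]
Let $A$ and $B$ be sets of vertices of a finite graph. Either there are $m$
pairwise disjoint paths from $A$ to $B$, or some set of fewer than $m$ vertices
meets every path from $A$ to $B$.
\end{menger}

We also need two standard facts of linear programming; for the first
compare~\cite[Theorem~3.1]{Sallee}. We recall their proofs.

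\begin{lemma}
\label{lem:lp}
Let $P \subset \R^d$ be a polytope and $f$ a linear function that is positive
somewhere on $P$.
\begin{enumerate}[\rm (a)]
\item Any vertices $x,y$ with $f(x) \geq 0$ and $f(y) > 0$ are joined by a path
  in $G(P)$ on which $f$ is positive, except possibly at $x$.
\item If $f$ vanishes on a face $E$ with $0 \in E$, then $f$ is positive at a
  vertex of some face $F$ that has $E$ as a facet.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex that does not maximize $f$ has a neighbor at which $f$ is
larger~\cite[Lemma~3.6]{Ziegler}. For~(a), climb in this way from $x$ and from
$y$ to the face on which $f$ is maximal, and use that the graph of this face is
connected. For~(b), let $\pi \colon \R^d \to \R^d/\lin E$ be the quotient map.
Both $f$ and a linear function defining the face $E$ descend to the quotient.
Hence $0$ is a vertex of $\pi(P)$, and $f$ increases along some edge $e$ at $0$.
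Take $F = P \cap \pi^{-1}(e)$.
\end{proof}

\section{The lower bound on minimal linkedness}
\label{sec:bound}

We first choose the face, then attach the terminals to it, and finally join the
pairs through its vertices.

\subsection{A complementary face}

\begin{lemma}
\label{lem:face}
Let $0$ be a vertex of a $d$-polytope $P \subset \R^d$, and let $L$ be a linear
subspace of $\R^d$. Then $P$ has a face $E$ with $0 \in E$ and
$\R^d = L \oplus \lin E$.
\end{lemma}

\begin{proof}
Take a minimal face $E$ with $0 \in E$ and $L + \lin E = \R^d$; the face $P$ has
both properties. Suppose that $0 \neq z \in L \cap \lin E$. The facets of $E$
through the vertex $0$ span hyperplanes of $\lin E$ that meet only in $0$, so
$z \notin \lin E'$ for one such facet $E'$. Then $\lin E = \R z + \lin E'$, and
so $L + \lin E' = \R^d$, contrary to minimality.
\end{proof}

\subsection{Linking through the face}

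\begin{lemma}
\label{lem:attach}
Let $v$ be a vertex of a $d$-polytope $P$, and let $S$ be a set of $m$ other
vertices, $1 \leq m \leq d$. Then there are a $(d-m)$-face $E$ containing $v$ and
pairwise disjoint connected sets $C(s) \subseteq V(P) \setminus V(E)$, for
$s \in S$, such that $s \in C(s)$ and every vertex of $E$ has a neighbor in every
$C(s)$.
\end{lemma}

\begin{proof}
Place $P$ in $\R^d$ with $v = 0$, and let $L$ be an $m$-dimensional linear
subspace containing $S$. Let $E$ be the face given by Lemma~\ref{lem:face}. It
has dimension $d-m$ and contains no vertex of $S$.

For each face $F$ that has $E$ as a facet, call $V(F) \setminus V(E)$ a
\emph{page}; think of a book with spine $E$. The pages have three properties.
\begin{enumerate}[(i)]
\item \emph{They are pairwise disjoint}, because two such faces meet exactly in
  $E$.
\item \emph{Each page is connected and contains a neighbor of every vertex of
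  $E$.} This is Lemma~\ref{lem:lp}(a) for the polytope $F$ and a linear function
  that is zero on $E$ and positive on $F \setminus E$.
\item \emph{Each page contains at most one vertex of $S$.} Indeed,
  $L \cap \lin F$ is a line through the vertex $0$, and no three vertices of a
  polytope are collinear.
\end{enumerate}

Form a graph $H$ from $G(P)$ by deleting $V(E)$ and contracting each page. We
call its vertices \emph{nodes} and regard them as subsets of $V(P)$, so that a
node is a page or a single vertex. By~(iii), the vertices of $S$ lie in $m$
distinct nodes. We claim that $H$ has $m$ disjoint paths from these nodes to
pages.

If not, by Menger's theorem a set $X$ of at most $m-1$ nodes meets all such
paths. Adding a node to $E$ raises the dimension of the span by at most one, so
$E$ and the nodes in $X$ span a space of dimension at most $(d-m)+(m-1) = d-1$.
Let $f$ be a nonzero linear function vanishing on this space, and pick $s \in S$
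whose node is not in $X$. As $P$ spans $\R^d$, we can choose the sign of $f$ so
that $f(s) \geq 0$ and $f$ is positive somewhere on $P$. By
Lemma~\ref{lem:lp}(b), $f$ is positive at a vertex $y$ of some page. By
Lemma~\ref{lem:lp}(a), there is a path from $s$ to $y$ with $f > 0$ at all
vertices after $s$. It avoids $E$ and the nodes in $X$, so in $H - X$ the node of
$s$ is joined to a page. This contradiction proves the claim.

Let $C(s)$ be the union of the nodes on the path that starts at the node of $s$.
These sets are disjoint and each includes a whole page, so by~(ii) they are as
required.
\end{proof}

\begin{theorem}[Werner and Wotzlaw~\cite{WW}]
\label{thm:main}
For $d \geq 1$, all $d$-polytopes are $\lfloor (d+2)/3 \rfloor$-linked.
\end{theorem}

\begin{proof}
Put $k = \lfloor (d+2)/3 \rfloor$. Then $d \geq 3k-2 \geq 2k-1$; in particular a
$d$-polytope has at least $2k$ vertices. Given terminals $s_1,t_1,\ldots,s_k,t_k$,
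apply Lemma~\ref{lem:attach} to $v = t_k$ and the set $S$ of the other $2k-1$
terminals. The face $E$ has dimension $d-2k+1 \geq k-1$, so it has $k$ distinct
vertices $u_1,\ldots,u_{k-1},t_k$. The $k$ sets
\[
  C(s_i) \cup \{u_i\} \cup C(t_i) \quad (1 \leq i \leq k-1),
  \qquad\qquad C(s_k) \cup \{t_k\}
\]
are connected and pairwise disjoint, and the $i$-th of them contains $s_i$ and
$t_i$. Choose a path from $s_i$ to $t_i$ inside it.
\end{proof}

\section{Linkages in polytopes without triangles}
\label{sec:triangles}

In the last proof the dimension of $E$ served only to provide $k$ vertices. We
have therefore also proved the following statement.

\begin{theorem}
\label{thm:faces}
Let $k \geq 1$ and $d \geq 2k-1$. If every $(d-2k+1)$-face of a $d$-polytope $P$
has at least $k$ vertices, then $P$ is $k$-linked. \qed
\end{theorem}

Blind and Blind~\cite{Blind} showed that a $j$-polytope without triangular
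$2$-faces has at least $2^j$ vertices. For such polytopes a face of logarithmic
dimension is thus large enough.

\begin{cor}
\label{cor:triangles}
For $d \geq 1$, every $d$-polytope without triangular $2$-faces is
$\lfloor (d+1-\log_2 d)/2 \rfloor$-linked.
\end{cor}

\begin{proof}
Let $k \geq 1$ be the stated number and $j = d-2k+1$. Then
$j \geq \log_2 d \geq 0$, and every $j$-face has at least $2^j \geq d \geq k$
vertices. Apply Theorem~\ref{thm:faces}.
\end{proof}

The leading term $d/2$ cannot be improved, since a $k$-linked graph is
$(2k-1)$-connected and the graph of the $d$-cube has degree $d$.

\section{Conclusions and open problems}

Table~\ref{tab:bounds} compares Theorem~\ref{thm:main} with Gallivan's upper
bound. The two agree for $d = 7, 8, 10, 13$, which recovers the exact values
listed in~\cite{WW} for these dimensions.

\begin{table}[ht]
  \centering
  \begin{tabular}{l|rrrrrrrr}
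    $d$                        & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 \\ \hline
    $\lfloor (d+2)/3 \rfloor$  & 2 & 3 & 3 & 3 & 4  & 4  & 4  & 5  \\
    $\lfloor (2d+3)/5 \rfloor$ & 3 & 3 & 3 & 4 & 4  & 5  & 5  & 5
  \end{tabular}
  \caption{Lower and upper bounds for $k(d)$.}
  \label{tab:bounds}
\end{table}

For $m = d$, Lemma~\ref{lem:attach} joins any vertex to any $d$ others by paths
that share only their first vertex, which is a form of Balinski's theorem. The
simplex shows that the dimension $d-m$ in the lemma is best possible for every
$m$. To improve Theorem~\ref{thm:main} along these lines, one would want to join
some pairs without passing through $E$. For three pairs in dimension $6$ the face
$E$ is an edge, and we are one vertex short. This case is a problem of Werner and
Wotzlaw.

\begin{prob}[\cite{WW}]
Is $k(6)$ equal to $2$ or to $3$?
\end{prob}

Cubical $d$-polytopes are $\lfloor (d+1)/2 \rfloor$-linked for
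$d \neq 3$~\cite{BPU2}, so for them the logarithm in
Corollary~\ref{cor:triangles} is unnecessary.

\begin{prob}
Is every $d$-polytope without triangular $2$-faces $\lfloor d/2 \rfloor$-linked?
\end{prob}

\end{document}
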